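# A short proof of the D'Ancona–Fanelli Strichartz estimates for magnetic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of D'Ancona and Fanelli on global Strichartz estimates for Schrödinger operators with a small magnetic potential and a large nonnegative electric potential. One explicit energy identity replaces Fredholm theory and the absence of embedded eigenvalues. The symmetry of the perturbation replaces the fractional commutator estimate, and makes the Hölder hypothesis on the magnetic potential unnecessary. The wave, Klein–Gordon and Dirac estimates follow by the same method.

## 1. Results

Write $\|\cdot\|$ for the $L^2(\mathbb R^n)$ norm or the operator norm, and put $H_0=-\Delta$ and $R_0(z)=(H_0-z)^{-1}$. Fix $0<\epsilon\le\frac14$ and $\sigma>1$, and set
$$
w=|x|(1+|\log|x||)^\sigma,\qquad
\tau=\begin{cases}|x|^{1/2-\epsilon}+|x|,&n\ge3,\\ |x|^{1/2-\epsilon}+|x|^{1+\epsilon},&n=2.\end{cases}
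$$
Then $|x|\le\tau$ and $|x|\le w\lesssim\tau^2$.

Call $(p,q)$ *$d$-admissible* if $2<p\le\infty$ and $\frac2p+\frac dq=\frac d2$. For $d=n$ and $d=n-1$ these are the non-endpoint Schrödinger and wave pairs. Put $s=\frac1q-\frac1p-\frac12$.

**Theorem 1.** *Let $n\ge2$ and $0\le b_2\le M\tau^{-2}$. If $n=2$, assume that $b_2$ is not zero almost everywhere. There is $\delta>0$ with the following property. Suppose that $a,b_1$ are measurable, that*
$$|a|\le\delta\,\tau^{-1}w^{-1/2},\qquad |b_1|\le\delta\,\tau^{-2},$$
*and that $W=a\cdot\nabla+b_1+b_2$ is symmetric on $C_c^\infty$. Then $H=H_0+W$ is self-adjoint on $H^2$ and nonnegative, and for every $n$-admissible pair*
$$\|e^{itH}f\|_{L^pL^q}\lesssim\|f\|.$$
*For $n\ge3$, both $\delta$ and the implied constant depend on $b_2$ only through $M$.*

**Theorem 2.** *Under the same hypotheses,*
$$
\begin{aligned}
\|e^{it\sqrt H}f\|_{L^p\dot H^s_q}&\lesssim\|f\| &&\text{for $n\ge3$ and $(n-1)$-admissible pairs},\\
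\|e^{it\sqrt{H+1}}f\|_{L^pH^s_q}&\lesssim\|f\| &&\text{for $n$-admissible pairs}.
\end{aligned}
$$
*Moreover, $\|\tau^{-1}u\|_{L^2L^2}\lesssim\|f\|$ when $u$ is any of $e^{itH}f$, $|D|^{1/2}e^{itH}f$, $e^{it\sqrt H}f$, $e^{it\sqrt{H+1}}f$.*

**Theorem 3.** *Let $n=3$, let $\alpha_j,\beta$ be the Dirac matrices, and let $\mathcal D=-i\alpha\cdot\nabla$. Let $V(x)$ be a Hermitian $4\times4$ matrix with $|V|\le\delta\omega^{-2}$, where $(\mu,\omega)$ is $(0,w^{1/2})$ or $(1,\tau)$. If $\delta$ is small, then $u=e^{it(\mathcal D+\mu\beta+V)}f$ satisfies*
$$\|\omega^{-1}u\|_{L^2L^2}+\|u\|_{L^pX}\lesssim\|f\|.$$
*Here $X=\dot H^s_q$ with $(p,q)$ $2$-admissible if $\mu=0$, and $X=H^s_q$ with $(p,q)$ $3$-admissible if $\mu=1$.*

Theorem 1 is the main theorem, Theorem 1.2, of D'Ancona and Fanelli [DF]. Theorems 2 and 3 contain all the other results in their introduction. As in [DF], $\epsilon$ is small and $\delta$ is chosen after $b_2$. We do not need their Hölder condition on $a$, their extra decay conditions for the wave and Klein–Gordon equations, or a nonresonance assumption.

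Two printed hypotheses in [DF] have to be corrected, because the statements are otherwise false (Section 6).

- The case $n=2$, $b_2=0$ must be excluded.
- The massive Dirac condition $|V|\le\delta/\tau$ must read $|V|\le\delta/\tau^2$, which is the condition their proof uses.

### Previous work

The proof in [DF] follows the scheme of Rodnianski and Schlag [RoS]: resolvent bounds give Kato smoothing, and smoothing gives Strichartz estimates. Its resolvent bound uses the Kato–Yajima estimate, Fredholm theory, Agmon's theory, and the Ionescu–Jerison theorem on embedded eigenvalues. Its Strichartz step uses $A_2$ weights and a commutator estimate in Lorentz spaces.

Later work, for $n\ge3$, reaches large magnetic potentials or the endpoint, neither of which is treated here.

- Erdoğan, Goldberg and Schlag [EGS] and D'Ancona [D1, D2] allow large $a$. They assume half a derivative on $a$ and electric decay faster than $|x|^{-2}$.
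- Goldberg [G] allows continuous $a$ and bounded electric potentials that are $o(|x|^{-2})$. He uses fractional time derivatives, and estimates the kernels of their commutators with sharp time cutoffs.
- D'Ancona, Fanelli, Vega and Visciglia [DFVV] give a short deduction from Morawetz estimates. It needs repulsivity, the Coulomb gauge, and an $L^q$ comparison of $H^{1/4}$ with $|D|^{1/2}$.
- Mizutani [M] treats electric potentials in the closure of $C_c^\infty$ in $L^{n/2,\infty}$.

Apart from [DFVV], these arguments rely on Fredholm theory. None of them covers a general potential $0\le b_2\le M\langle x\rangle^{-2}$. For $b_2=\langle x\rangle^{-2}$, dilated bump functions show that $b_2R_0(0)$ is not compact on $L^2(\tau^2dx)$. So the compactness step in [DF, Lemma 2.3] does not cover this case either. Our proof does.

### What is new

The proof rests on three simplifications.

1. **Resolvent.** Scaling reduces all positive energies to energy $1$. There, one identity with the weight $r/(1+\kappa r)$ gives the estimate in every dimension $n\ge2$. This uses the spherical energy method of [CV, RT, Da]. Our contribution is the choice of weight and its combination with scaling.
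2. **First-order term.** We bound the total variation of the scalar function $\langle e^{itH}f,e^{itH_0}g\rangle$. Since $W$ is symmetric, its derivative can always be put on the factor of lower energy. Nothing has to be commuted with $a$.
3. **Square roots.** A one-line identity gives the same variation bound for $\sqrt H$ and $\sqrt{H+1}$. No further resolvent estimate is needed.

### Results used

Besides textbook facts (the Hardy, Poincaré and Sobolev inequalities, and the Kato–Rellich and Weyl theorems), the proofs use two results.

**Free estimates.** The Strichartz estimates in Theorems 1 and 2 hold with $H_0$ in place of $H$ [GV, KT, MNO]. Since $(\mathcal D+\mu\beta)^2=H_0+\mu^2$, the free Dirac estimates follow by splitting into positive and negative spectrum.

**Kato's criterion** ([K]; [RS, Theorem XIII.25]). If $L$ is self-adjoint, $A$ is bounded, and $\|A1_I(L)\|^2\le C|I|$ for all intervals $I$, then
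$$\int_{\mathbb R}\|Ae^{itL}f\|^2dt\le2\pi C\|f\|^2.$$
It suffices to check sufficiently short intervals, because $\|A1_I(L)\|^2=\|A1_I(L)A^*\|$ is subadditive in $I$. For unbounded $A$ we apply the criterion on compact spectral intervals and conclude by density.

## 2. The resolvent estimate

The coefficients of $W$ lie in $L^{p_0}$ for some finite $p_0>n$, so $W:H^2\to L^2$ is compact. Hence $H$ is self-adjoint on $H^2$, has $C_c^\infty$ as a core, and has essential spectrum $[0,\infty)$. Put
$$N(u)=\|\tau^{-1}u\|+\|w^{-1/2}\nabla u\|,\qquad Q(u)=\|\nabla u\|^2+\int b_2|u|^2 .$$
The hypotheses and Sobolev's inequality give
$$\|\tau Wu\|\lesssim N(u)\lesssim\|u\|_{H^2}.\tag{1}$$

The next two lemmas are classical; for the first, see [AH, BRV]. We include proofs for completeness.

**Lemma 4.** *If $z\notin[0,\infty)$, $F\in L^2$ and $u=R_0(z)F$, then*
$$\|w^{-1/2}\nabla u\|+|z|^{1/2}\|w^{-1/2}u\|\lesssim\|w^{1/2}F\|.$$

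*Proof.* Let $\|\cdot\|_{r,j}$ be the $L^r$ norm in $x_j$ of the $L^2$ norm in the other variables. Since $w(|x_j|)\lesssim w(|x|)$ and $\int_0^\infty dr/w(r)<\infty$,
$$\|F\|_{1,j}\lesssim\|w^{1/2}F\|,\qquad \|w^{-1/2}v\|\lesssim\|v\|_{\infty,j}.$$
After a Fourier transform in the other variables, $R_0(z)$ is convolution in $x_j$ with $e^{-\nu|x_j|}/(2\nu)$, where $\nu^2=|\xi'|^2-z$ and $\operatorname{Re}\nu>0$. The derivative of this kernel is bounded by $\frac12$. So $\|\partial_ju\|_{\infty,j}\le\|F\|_{1,j}$, which gives the gradient bound.

Put $k=|z|^{1/2}$ and $S=R_0(-k^2)$. From $zu=-F-\Delta u$ we get
$$ku=-\frac{k^2}{z}\,kSF-\Big(1+\frac{k^2}{z}\Big)\sum_j(k\partial_jS)\,\partial_ju .$$
The kernel of $S$ has $\nu\ge k$. Hence $\|kSF\|_{\infty,j}\le\|F\|_{1,j}$ and $\|k\partial_jSv\|_{\infty,j}\le\|v\|_{\infty,j}$, which bounds each term. ∎

**Lemma 5.** *For $u\in H^1$ we have $\|\tau^{-1}u\|^2\lesssim Q(u)$.*

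*Proof.* For $n\ge3$ this follows from Hardy's inequality. For $n=2$, let $c$ be the mean of $u$ on the unit disc. Poincaré's inequality on successive discs gives $\|u-c\|_{L^2(|x|<2^j)}\lesssim(1+j)2^j\|\nabla u\|$ for $j\ge0$. Also $\|u-c\|_{L^4(|x|<1)}\lesssim\|\nabla u\|$ and $\tau^{-1}\in L^4$. Summing, $\|\tau^{-1}(u-c)\|\lesssim\|\nabla u\|$. Therefore $|c|^2\int b_2\lesssim Q(u)$. Since $\int b_2>0$ and $\tau^{-1}\in L^2$, the lemma follows. ∎

The following lemma is the main step.

**Lemma 6.** *For all Schwartz functions $u$ and all $z\in\mathbb C$,*
$$\|\tau^{-1}u\|\lesssim\|\tau(H_0+b_2-z)u\|.$$

*Proof.* Put $z=\lambda+i\eta$, $f=(H_0+b_2-z)u$, and
$$\Gamma=\||x|f\|^2+\int|f||u|.$$
Since $\Gamma\le\|\tau f\|^2+\|\tau f\|\|\tau^{-1}u\|$, it suffices to prove $\|\tau^{-1}u\|^2\lesssim\Gamma$. The real and imaginary parts of $\langle f,u\rangle$ give
$$Q(u)\le\lambda\|u\|^2+\Gamma,\qquad|\eta|\|u\|^2\le\Gamma.\tag{2}$$
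If $\lambda\le|\eta|$, then $Q(u)\le2\Gamma$ and Lemma 5 finishes the proof.

Let $\lambda>|\eta|$ and $\chi=\min\{1,(2-2\sqrt\lambda|x|)_+\}$. By Lemma 5, applied to $\chi u$, it suffices to show
$$Q(\chi u)+J\lesssim\Gamma,\qquad\text{where } J=\int_{2\sqrt\lambda|x|>1}\frac{|u|^2}{|x|^2}.\tag{3}$$
We prove (3) using only $0\le b_2\le M|x|^{-2}$. Both this hypothesis and (3) are invariant under dilations. So we may take $\lambda=1$ and $|\eta|<1$.

*The inner region.* Integration by parts gives
$$Q(\chi u)=\operatorname{Re}\langle f,\chi^2u\rangle+\|\chi u\|^2+\|u\nabla\chi\|^2.$$
Since $\chi u$ is supported in the slab $|x_1|\le1$, we have $\|\chi u\|^2\le\frac4{\pi^2}\|\nabla(\chi u)\|^2\le\frac12Q(\chi u)$. Hence
$$\|\chi u\|^2\le\tfrac12Q(\chi u)\le\Gamma+4J.$$
Thus (3) will follow from
$$8J\le\|\chi u\|^2+C\Gamma.\tag{4}$$

*The energy identity.* Let $r=|x|$. With $m\ge4$ and $0<\kappa\le1$ to be chosen, put
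$$\rho=\frac r{1+\kappa r},\qquad v=\rho^mr^{\frac{n-1}2}u,\qquad g=\rho^mr^{\frac{n-1}2}f.$$
Then $\rho'=\rho^2/r^2=(1-\kappa\rho)^2$ and $\rho''\le0$. Also $\rho^{m+2}(\rho^{-m})''=P(\kappa\rho)$, where $0<\kappa\rho<1$ and
$$P(y)=m(m+1)(1-y)^4+2my(1-y)^3 .$$

Regard $v$ and $g$ as functions of $r$ with values in $L^2(\mathbb S^{n-1})$, whose norm and inner product we write $|\cdot|$ and $(\cdot,\cdot)$. In polar coordinates the equation for $u$ becomes
$$v''+\Big(1+\frac{P(\kappa\rho)}{\rho^2}\Big)v+\frac{\Delta_{\mathbb S}v}{r^2}=2m\frac{\rho'}\rho v'+(\tilde b-i\eta)v-g.$$
Here $\tilde b=b_2+\frac{(n-1)(n-3)}{4r^2}$, so $\rho^2|\tilde b|\le M_1\rho'$ with $M_1=M+n^2$. Define
$$E(r)=\rho^2|v'|^2+\big(\rho^2+P(\kappa\rho)\big)|v|^2-\rho'|\nabla_{\mathbb S}v|^2 .$$
Differentiating and using the equation gives
$$
\begin{aligned}
E'={}&(4m+2)\rho\rho'|v'|^2+\big(2\rho+\kappa P'(\kappa\rho)\big)\rho'|v|^2-\rho''|\nabla_{\mathbb S}v|^2\\
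&+2\rho^2\operatorname{Re}\big((\tilde b-i\eta)v-g,\,v'\big).
\end{aligned}
$$
Drop the angular term, which is nonnegative, and use
$$2M_1|v||v'|\le4m\rho|v'|^2+\frac{M_1^2}{4m\rho}|v|^2,\qquad 2\rho^2|g||v'|\le2\rho\rho'|v'|^2+\tfrac12\rho r^2|g|^2 .$$
We obtain
$$E'\ge\gamma\rho'|v|^2-\tfrac12\rho r^2|g|^2-2|\eta|\rho^2|v||v'|,\qquad \gamma=2\rho+\kappa P'(\kappa\rho)-\frac{M_1^2}{4m\rho}.$$

Integrate in $r$, noting that $E$ vanishes at $0$ and at $\infty$. Since $\rho\le\min(r,1/\kappa)$ and $\rho'\le1$, the last two terms contribute at most
$$C\||x|f\|^2+C|\eta|\|u\|(\|u\|+\|\nabla u\|).$$
By (2) this is $O(\Gamma)$. Therefore
$$\int_{\mathbb R^n}\gamma\rho'\rho^{2m}|u|^2dx\le C_{n,m,\kappa}\,\Gamma.\tag{5}$$

*Choice of parameters.* Let $\theta=\frac16$. First choose $m\ge4$ with $M_1^2/(4m)\le\theta^2/2$. Then choose $\kappa$ with $\kappa\max_{[0,1]}|P'|\le\theta/2$. The integrand in (5) is now controlled as follows.

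- Where $\rho\ge\theta$, we have $\gamma\ge\theta$.
- Where $r\ge\frac12$, we have $\rho\ge\frac13=2\theta$, so $\gamma\rho'\rho^{2m}\ge\theta(2\theta)^{2m}/(9r^2)$.
- Where $\rho<\theta$, we have $\chi=1$ and $\gamma\ge-\theta^2/\rho$, so $\gamma\rho'\rho^{2m}\ge-\theta^{2m+1}$.

Dividing (5) by $\theta^{2m+1}$ gives $\frac{4^m}9J\le\|\chi u\|^2+C\Gamma$. This implies (4). ∎

**Proposition 7.** *If $\delta$ is small, then for $z\notin[0,\infty)$ and $u\in H^2$,*
$$N(u)+|z|^{1/2}\|\tau^{-1}u\|\lesssim\|\tau(H-z)u\|.\tag{6}$$

*Proof.* Let $u$ be Schwartz and $f=(H_0+b_2-z)u$. Lemma 6 gives
$$\|\tau(H_0-z)u\|\le\|\tau f\|+M\|\tau^{-1}u\|\lesssim\|\tau f\|.$$
So, by Lemmas 4 and 6, the left side of (6) is at most
$$C\|\tau f\|\le C\|\tau(H-z)u\|+C\delta N(u).$$
For small $\delta$ the last term is absorbed.

Now let $u\in H^2$ with $\tau(H-z)u\in L^2$. By (1), $F=(H_0-z)u$ satisfies $(1+\tau)F\in L^2$. Take $F_j\in C_c^\infty$ with $\|(1+\tau)(F_j-F)\|\to0$. The Schwartz functions $R_0(z)F_j$ tend to $u$ in $H^2$, and (1) lets us pass to the limit. ∎

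## 3. Smoothing

**Proposition 8.** *Let $T$ be $H$ or $H_0$. Let $I$ be an interval with $0<|I|\le1$, and let $\lambda\in I$. If $u=1_I(T)u$, then*
$$\|\tau^{-1}u\|^2\lesssim\langle\lambda\rangle^{-1/2}|I|\,\|u\|^2,\qquad N(u)^2\lesssim\langle\lambda\rangle^{1/2}|I|\,\|u\|^2.\tag{7}$$

*Proof.* Put $\eta=|I|$ and $z=\lambda+i\eta$. Since $\|(T-z)u\|\le2\eta\|u\|$, it suffices to show
$$\eta\|\tau^{-1}(T-z)^{-1}g\|^2\lesssim\langle\lambda\rangle^{-1/2}\|g\|^2,\qquad \eta\,N\big((T-z)^{-1}g\big)^2\lesssim\langle\lambda\rangle^{1/2}\|g\|^2.\tag{8}$$

The first bound is dual to
$$\eta\|(T-\bar z)^{-1}g\|^2=|\operatorname{Im}\langle(T-\bar z)^{-1}g,g\rangle|\lesssim\langle\lambda\rangle^{-1/2}\|\tau g\|^2 .$$
For $T=H$ this follows from (6). For $T=H_0$ it follows from (6) with $W=0$ if $n\ge3$, and from Lemma 4 if $|z|\ge1$. In the remaining case, $n=2$ and $|z|<1$, we use the Hilbert–Schmidt norm:
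$$\eta\|\tau^{-1}R_0(z)\|^2\le\frac{\|\tau^{-1}\|_{L^2}^2}{4\pi^2}\int_{\mathbb R^2}\frac{\eta\,d\xi}{(|\xi|^2-\lambda)^2+\eta^2}\lesssim1 .$$

For the second bound, Plancherel's theorem and Lemma 4 give
$$\eta\|\nabla R_0(\bar z)g\|^2=|\operatorname{Im}\langle\bar zR_0(\bar z)g,g\rangle|\lesssim|z|^{1/2}\|w^{1/2}g\|^2 .$$
The dual of this, together with the first bound, settles $T=H_0$. Finally,
$$(H-z)^{-1}g=R_0(z)g-(H-z)^{-1}WR_0(z)g,$$
so (6) and (1) give $N((H-z)^{-1}g)\lesssim N(R_0(z)g)$. ∎

Letting $|I|\to0$ in (7) shows that $H$ has no eigenvalues. In particular $H\ge0$.

Let $f_j=1_{[2^j,2^{j+1})}(1+T)f$ for $j\ge0$. Kato's criterion and (7) give
$$\|\tau^{-1}e^{itT}f_j\|_{L^2L^2}\lesssim2^{-j/4}\|f_j\|,\qquad\|N(e^{itT}f_j)\|_{L^2_t}\lesssim2^{j/4}\|f_j\|.\tag{9}$$
Goldberg [G] uses an analogous pair of estimates, written with fractional time derivatives.

## 4. Proof of Theorem 1

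The next lemma combines Orlicz's sign-averaging argument with the proof of the embedding $V^2\subset U^p$ of Koch and Tataru [KoT]. It takes the place of the Christ–Kiselev lemma.

**Lemma 9.** *Let $L,L_0$ be self-adjoint on $L^2$. Suppose that, for $f$ and $g$ in dense subspaces,*
$$\int_{\mathbb R}\Big|\frac d{dt}\langle e^{itL}f,e^{itL_0}g\rangle\Big|\,dt\lesssim\|f\|\|g\|.\tag{10}$$
*Let $p>2$, and let $X$ be one of the spaces $L^q,H^s_q,\dot H^s_q$ of Section 1. If $\|e^{itL_0}f\|_{L^pX}\lesssim\|f\|$ for all $f$, then the same holds for $L$.*

*Proof.* Let $\|f\|=1$ and $h(t)=e^{-itL_0}e^{itL}f$. For $t_0<\dots<t_k$, put $d_j=h(t_j)-h(t_{j-1})$. By (10) and density, $\sum_j|\langle d_j,g\rangle|\lesssim\|g\|$ for all $g$. Thus $\|\sum_j\pm d_j\|^2\lesssim1$ for every choice of signs. Averaging over the signs gives
$$\sum_j\|d_j\|^2\lesssim1.$$

Fix a compact time interval. For $\ell\ge0$ define a step function $h_\ell$ as follows. It starts with the value of $h$ at the left endpoint, and is reset to $h(t)$ whenever its distance from $h(t)$ reaches $2^{-\ell}$. Then $\|h(t)-h_\ell(t)\|\le2^{-\ell}$, and by the last display $h_\ell$ has $O(4^\ell)$ steps.

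So $h_{\ell+1}-h_\ell$ has $O(4^\ell)$ steps, with values of norm $O(2^{-\ell})$. The estimate for $L_0$, applied on each step, gives
$$\|e^{itL_0}(h_{\ell+1}-h_\ell)\|_{L^pX}\lesssim4^{\ell/p}2^{-\ell},\qquad\|e^{itL_0}h_0\|_{L^pX}\lesssim1.$$
Since $p>2$, these bounds are summable. Their sum bounds $e^{itL_0}h(t)=e^{itL}f$, uniformly in the time interval. ∎

It remains to verify (10) for $L=H$ and $L_0=H_0$. Take $f$ and $g$ with compact spectral support in $(0,\infty)$, for $H$ and $H_0$ respectively. The derivative in (10) is $i\langle We^{itH}f,e^{itH_0}g\rangle$. By (1) and the symmetry of $W$,
$$|\langle Wu,v\rangle|=|\langle u,Wv\rangle|\lesssim\min\big\{N(u)\|\tau^{-1}v\|,\ \|\tau^{-1}u\|N(v)\big\}.$$
Decompose $f=\sum f_j$ using $H$, and $g=\sum g_k$ using $H_0$. The Cauchy–Schwarz inequality in $t$ and (9) give
$$\int_{\mathbb R}|\langle We^{itH}f,e^{itH_0}g\rangle|\,dt\lesssim\sum_{j,k}2^{-|j-k|/4}\|f_j\|\|g_k\|\lesssim\|f\|\|g\|.\tag{11}$$
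This is (10), and Theorem 1 is proved. ∎

## 5. Proof of Theorems 2 and 3

### Wave and Klein–Gordon

Let $\mu\in\{0,1\}$, $L=\sqrt{H+\mu^2}$ and $L_0=\sqrt{H_0+\mu^2}$. Take $f,g$ as in Section 4.

A sufficiently short spectral interval $I$ for $L$, around a point $\ell=\sqrt{\lambda+\mu^2}>0$, corresponds to an interval for $H$ of length $O(\ell|I|)$. So (7) holds for $u=1_I(L)u$ with an extra factor $\ell$. The same is true for $L_0$.

Since $\ell\lesssim\langle\lambda\rangle^{1/2}$, Kato's criterion gives $\|\tau^{-1}e^{itL}f\|_{L^2L^2}\lesssim\|f\|$. Applied to $\tau^{-1}L^{-1/2}$ and $w^{-1/2}\nabla L^{-1/2}$ on each dyadic block, it also gives (9) for $e^{itL}$, with $\|L^{1/2}f_j\|$ in place of $\|f_j\|$. The same holds for $L_0$. Exactly as in (11),
$$\int_{\mathbb R}|\langle We^{itL}f,e^{itL_0}g\rangle|\,dt\lesssim\|L^{1/2}f\|\,\|L_0^{1/2}g\|.\tag{12}$$

For $y\ge0$ put $u=e^{(it-y)L}f$ and $v=e^{(it-y)L_0}g$. Since $L^2-L_0^2=W$,
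$$\partial_y\big(\langle Lu,v\rangle-\langle u,L_0v\rangle\big)=-\langle Wu,v\rangle .$$
Integrating in $y$ gives
$$\frac d{dt}\langle e^{itL}f,e^{itL_0}g\rangle=i\int_0^\infty\langle Wu,v\rangle\,dy .$$
This is a form of Heinz's solution of the Sylvester equation [He]. By (12), the left side of (10) is at most a constant times
$$\int_0^\infty\|L^{1/2}e^{-yL}f\|\,\|L_0^{1/2}e^{-yL_0}g\|\,dy\le\tfrac12\|f\|\|g\|,$$
by Cauchy–Schwarz and the spectral theorem. Lemma 9 now gives both Strichartz estimates of Theorem 2.

### Schrödinger smoothing

The bound for $\tau^{-1}e^{itH}f$ follows from (7) and Kato's criterion. The bound for $\tau^{-1}|D|^{1/2}e^{itH}f$ follows in the same way, on taking $k=\langle\lambda\rangle^{1/2}$ in the inequality
$$\|\tau^{-1}|D|^{1/2}u\|^2\lesssim k\|\tau^{-1}u\|^2+k^{-1}\|\tau^{-1}\nabla u\|^2\qquad(k\ge1,\ u\in H^2).\tag{13}$$

By density it suffices to prove (13) for Schwartz $u$. Let
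$$G(y)=|y|^{-n}\min\{|ky|^{1/2},|ky|^{-1/2}\},$$
whose integral is finite and independent of $k$. We apply Hedberg's splitting, at $|y|=1/k$, to
$$|D|^{1/2}u(x)=c_n\int\frac{u(x)-u(x-y)}{|y|^{n+1/2}}\,dy .$$
In the inner part, use $|u(x)-u(x-y)|\le|y|\int_0^1|\nabla u(x-ty)|\,dt$ and substitute $y'=ty$. This gives
$$\big||D|^{1/2}u\big|\lesssim k^{1/2}(|u|+G*|u|)+k^{-1/2}\,G*|\nabla u| .$$
Since $(G*|F|)^2\lesssim G*|F|^2$, (13) follows once we know that $G*\tau^{-2}\lesssim\tau^{-2}$.

To check this, split $\int G(x-y)\tau^{-2}(y)\,dy$ at $|y|=|x|/2$. On the outer part, $\tau^{-2}(y)\lesssim\tau^{-2}(x)$. On the inner part,
$$G(x-y)\lesssim|x|^{-n}\langle x\rangle^{-1/2},\qquad \int_{|y|<|x|}\tau^{-2}\,dy\lesssim|x|^n\langle x\rangle^{2\epsilon}\tau^{-2}(x).$$
As $2\epsilon\le\frac12$, this proves Theorem 2. ∎

### Dirac

Let $L_0=\mathcal D+\mu\beta$ and $L=L_0+V$. Since $|V|\lesssim\delta/|x|$, Hardy's inequality shows that $L$ is self-adjoint on $H^1$. For $z\notin\mathbb R$,
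$$(L_0-z)^{-1}=(L_0+z)R_0(z^2-\mu^2).$$
Apply Lemma 4 if $\mu=0$, and (6) with $W=0$ if $\mu=1$. In both cases,
$$\|\omega^{-1}(L_0-z)^{-1}g\|\lesssim\|\omega g\|.$$
The function $u=(L-z)^{-1}g\in H^1$ equals $(L_0-z)^{-1}(g-Vu)$, so $\|\omega^{-1}u\|\lesssim\|\omega g\|+\delta\|\omega^{-1}u\|$. Hence, for small $\delta$, the same resolvent bound holds for $L$.

The duality argument of Proposition 8 gives $\|\omega^{-1}1_I(T)\|^2\lesssim|I|$ for $T=L$ and $T=L_0$. Kato's criterion then gives the smoothing estimate for both flows. Consequently
$$\int_{\mathbb R}|\langle Ve^{itL}f,e^{itL_0}g\rangle|\,dt\lesssim\|f\|\|g\|.$$
This is (10), and Lemma 9 proves Theorem 3. ∎

## 6. The two corrections are necessary

**Dimension two.** In [DF], nonresonance means that $(-\Delta+b_2)u=0$ and $\langle x\rangle^{-1}u\in L^2$ force $u=0$. On $\mathbb R^2$ this holds for $b_2=0$, because no nonzero polynomial lies in $\langle x\rangle L^2$. Take $a=0$ and $b_1=-c1_{\{|x|<1\}}$. For every $c>0$, the operator $H$ has a negative eigenvalue [S]. Its eigenfunction violates the Strichartz estimates with $p<\infty$ and the smoothing estimates. So $b_2=0$ must be excluded, and Theorems 1 and 2 cover every other $b_2$.

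**Massive Dirac.** The potential $V=-c\langle x\rangle^{-1}\beta$ satisfies $|V|\le\delta/\tau$ for small $c>0$. Put $\phi=1-c\langle x\rangle^{-1}$, so that $L=\mathcal D+\phi\beta$. The anticommutation relations give
$$\|Lu\|^2\le\int|\nabla u|^2+(\phi^2+|\nabla\phi|)|u|^2 .$$
Take $u=\psi(x/R)$, with $\psi\ne0$ smooth and supported in an annulus. The right side is at most $(1-c'R^{-1}+CR^{-2})\|u\|^2$ with $c'>0$. For large $R$, this shows that $L$ has spectrum in $(-1,1)$. Since $V$ is relatively compact, $L$ has an eigenvalue, and the estimates again fail.

## References

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976).

[BRV] J. A. Barceló, A. Ruiz, L. Vega, *Weighted estimates for the Helmholtz equation and some applications*, J. Funct. Anal. 150 (1997).

[CV] F. Cardoso, G. Vodev, *Uniform estimates of the resolvent of the Laplace–Beltrami operator on infinite volume Riemannian manifolds. II*, Ann. Henri Poincaré 3 (2002).

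[D1] P. D'Ancona, *Kato smoothing and Strichartz estimates for wave equations with magnetic potentials*, arXiv:1403.2537.

[D2] P. D'Ancona, *On large potential perturbations of the Schrödinger, wave and Klein–Gordon equations*, arXiv:1706.04840.

[DF] P. D'Ancona, L. Fanelli, *Strichartz and smoothing estimates for dispersive equations with magnetic potentials*, arXiv:math/0702362. Statements and numbering refer to the arXiv text.

[DFVV] P. D'Ancona, L. Fanelli, L. Vega, N. Visciglia, *Endpoint Strichartz estimates for the magnetic Schrödinger equation*, arXiv:0901.4024.

[Da] K. Datchev, *Quantitative limiting absorption principle in the semiclassical limit*, arXiv:1309.1112.

[EGS] M. B. Erdoğan, M. Goldberg, W. Schlag, *Strichartz and smoothing estimates for Schrödinger operators with almost critical magnetic potentials in three and higher dimensions*, Forum Math. 21 (2009).

[G] M. Goldberg, *Strichartz estimates for Schrödinger operators with a non-smooth magnetic potential*, arXiv:0804.0034.

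[GV] J. Ginibre, G. Velo, *Generalized Strichartz inequalities for the wave equation*, J. Funct. Anal. 133 (1995).

[He] E. Heinz, *Beiträge zur Störungstheorie der Spektralzerlegung*, Math. Ann. 123 (1951).

[K] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966).

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

[KoT] H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005).

[M] H. Mizutani, *Uniform Sobolev estimates for Schrödinger operators with scaling-critical potentials and applications*, arXiv:1609.03253.

[MNO] S. Machihara, K. Nakanishi, T. Ozawa, *Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation*, Rev. Mat. Iberoamericana 19 (2003).

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

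[RoS] I. Rodnianski, W. Schlag, *Time decay for solutions of Schrödinger equations with rough and time-dependent potentials*, Invent. Math. 155 (2004).

[RT] I. Rodnianski, T. Tao, *Effective limiting absorption principles, and applications*, arXiv:1105.0873.

[S] B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Physics 97 (1976).
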